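\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\newcommand{\A}{\mathbb{A}}
\newcommand{\etBr}{\textup{\'et},\Br}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of strong approximation with \'etale Brauer--Manin obstruction for homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
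\maketitle

\begin{abstract}
Demeio proved that, under the usual non-compactness and finiteness hypotheses, the \'etale Brauer--Manin obstruction accounts for every failure of strong approximation on a homogeneous space of a connected algebraic group, whatever the stabilizers. His proof is a reduction to the strong approximation theorem of Borovoi and Demarche. We give a short proof of the full statement that does not use their theorem, nor any duality theorem for abelian varieties or $1$-motives. We lift an unobstructed adelic point to a principal homogeneous space, and we obtain approximation by varying the acting group and using the finiteness of class numbers.
\end{abstract}

\section{Introduction}

Given polynomial equations with integer coefficients, one would like to know which of their solutions modulo an integer come from integral solutions. For a variety $X$ over a number field $K$, this becomes the problem of \emph{strong approximation}: to describe the closure of $X(K)$ in the adelic points of $X$, once a finite set $S$ of places has been set aside.

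For simply connected semisimple groups the problem was solved by Kneser and Platonov \cite[Thm 7.12]{PR}. For other homogeneous spaces the answer involves the Brauer group. It was found by Harari \cite{Har} for semi-abelian varieties, using arithmetic duality for $1$-motives, and by Colliot-Th\'el\`ene and Xu \cite{CTX} for quotients of simply connected groups by connected subgroups. Starting from these two cases and from \cite[Thm A.1]{BCTS}, Borovoi and Demarche \cite{BD} treated all homogeneous spaces with connected stabilizers by a long d\'evissage. For disconnected stabilizers one must also take finite \'etale covers into account, and the result is the following theorem \cite[Thm 1.1]{Dem}. The notation is explained in Sections \ref{Sec:notation} and \ref{Sec:reminders}.

\begin{theorem}[Demeio]\label{Thm:main}
Let $X$ be a homogeneous space under a connected algebraic group $G$ over a number field $K$. Let $S$ be a finite set of places containing the archimedean ones, and let $S_f$ be the set of finite places in $S$. Suppose that $\Sha(K,G^{ab})$ is finite and that $G^{sc}(K)$ is dense in $G^{sc}(\A_K^S)$. Then, in $X(\A_K)_\bullet$,
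\[
X(\A_K)_\bullet^{\etBr}=\overline{G^{scu}(K_{S_f})\cdot X(K)}.
\]
\end{theorem}

Neither $G$ nor the stabilizers are assumed to be linear, and $X(K)$ may be empty. The proof in \cite{Dem} builds a finite torsor over $X$ by Weil restriction, extracts from it a geometrically connected torsor by a lemma of Stoll and Cao--Demarche--Xu \cite[Lemma 7.1]{CDX}, and applies \cite[Thm 1.4]{BD} to a twist of the latter. In this paper we give a proof that needs none of these three tools.

The main idea is that the set $X(\A_K)^{\etBr}$ does not depend on the group acting on $X$. We first show, using two frame bundles, that each of its points lifts to a principal homogeneous space of \emph{any} connected group acting transitively on $X$ with linear stabilizers. This statement involves no approximation. We then apply it to semidirect products $G^{scu}\rtimes C$, where $C$ is commutative and acts on $X$ through its $n$-th power map. We find that, up to the action of $G^{scu}(\A_K)$, our point differs from a rational point by an $n$-th power in $C(\A_K)$. By the finiteness of class numbers, $n$ can be chosen so that all $n$-th powers are close to $C(K)$.

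Besides standard facts on algebraic groups, we quote one result, due to Borovoi and Borovoi--Rudnick (Theorem \ref{Thm:SL}). It concerns only homogeneous spaces of $\SL_d$ with connected stabilizers, it asserts no approximation, and it is weaker than the results from which \cite{BD} starts. A reader who prefers to take \cite{BD} for granted, as \cite{Dem} does, obtains the difficult inclusion of Theorem \ref{Thm:main} from Lemma \ref{Lem:component} and Proposition \ref{Prop:connected} alone (Remark \ref{Rmk:shortcut}).

Several ingredients have precedents. Passing to a finite cover with connected stabilizers is Demeio's idea, and Proposition \ref{Prop:connected} is a version of his key lemma with a shorter proof. Lemma \ref{Lem:component} is a variant of known results on disconnected and zero-dimensional schemes, see \cite[\S5]{Sto} and \cite[Prop.~3.3]{LX}. Demarche and Lucchini Arteche \cite[\S3]{DLA} showed, in the language of gerbes, how to pass to a homogeneous space of $\SL_d$ with the same stabilizers. Descent along multiplication by $n$ is classical for abelian varieties, see for instance \cite{Sto}. Independently of Demeio, Balestrieri \cite{Bal} treated the spaces $G/H$ with $G$ linear, by descent from the known theorem for groups. An analogue for classifying stacks is deduced from \cite{BD} in \cite{DLMW}.

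\subsection{Structure of the paper}

Section \ref{Sec:notation} fixes the notation, and Section \ref{Sec:reminders} states the results that we quote. The lifting statements are proved in Subsection \ref{Ssec:lifting}, and Theorem \ref{Thm:main} in Subsection \ref{Ssec:proof}. The appendix recalls why the \'etale Brauer--Manin set is closed. We do not address the other results of \cite{Dem}, on the removal of finite places and on abelianization maps.

\section{Notation}\label{Sec:notation}

Throughout, $K$ is a number field, $\A_K$ is its ring of adeles, $\A_K^S$ is the ring of adeles without $S$-components, and $K_S=\prod_{v\in S}K_v$. We write $K_\infty$ for the product of the archimedean completions. A variety is a separated $K$-scheme of finite type, possibly disconnected, and $\bar X$ is the base change of $X$ to an algebraic closure $\bar K$. The space $X(\A_K)_\bullet$ is the quotient of $X(\A_K)$ obtained by replacing $X(K_\infty)$ with its set of connected components.

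Groups act on the left unless we say otherwise. A \emph{stabilizer} is always the stabilizer of a $\bar K$-point. For an algebraic group $H$, we write $H^0$ for its identity component, $Z(H)$ for its centre, and $\Sha(K,H)$ for the set of everywhere locally trivial classes in $H^1(K,H)$.

A connected group $G$ is an extension of an abelian variety $G^{ab}$ by a connected linear group $G^{lin}$. Let $G^u$ be the unipotent radical of $G^{lin}$, let $G^{red}=G^{lin}/G^u$, and let $G^{sc}$ be the simply connected cover of the derived group of $G^{red}$. The group $G^{scu}=G^{sc}\times_{G^{red}}G^{lin}$ is an extension of $G^{sc}$ by $G^u$. It acts on $G$-varieties through its projection to $G^{lin}$.

\section{Reminders}\label{Sec:reminders}

For a smooth variety $Y$, let $Y(\A_K)^{\Br}$ be the set of adelic points $(y_v)$ with $\sum_v\inv_v b(y_v)=0$ for all $b\in\Br Y=H^2_{\textup{\'et}}(Y,\mathbb G_m)$. This set is closed and functorial in $Y$. The \'etale Brauer--Manin set of a smooth variety $X$ is
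\[
X(\A_K)^{\etBr}=\bigcap_{f:Y\to X}\ \bigcup_{[\sigma]\in H^1(K,F)}f^\sigma\bigl(Y^\sigma(\A_K)^{\Br}\bigr).
\]
Here $f$ runs over all right torsors, connected or not, under all finite $K$-groups $F$, and $f^\sigma:Y^\sigma\to X$ is the twist of $f$ by $\sigma$. This set is the inverse image of a closed subset $X(\A_K)_\bullet^{\etBr}$ of $X(\A_K)_\bullet$ (Lemma \ref{Lem:closed}).

\subsection{Reminders on homogeneous spaces of $\SL_d$}

\begin{theorem}[Borovoi, Borovoi--Rudnick]\label{Thm:SL}
If $W$ is a right homogeneous space under $\SL_d$ with connected stabilizers, then $W(\A_K)^{\Br}\subset W(K)\cdot\SL_d(\A_K)$.
\end{theorem}

Indeed, if $W(\A_K)^{\Br}$ is not empty, then $W$ has a rational point by \cite[Thm 2.2]{Bor}, so $W=H\backslash\SL_d$ with $H$ connected. The inclusion is then \cite[Thm 3.3]{CTX}, which goes back to \cite[Thm 3.6]{BR}. It follows at once from $H^1(K,\SL_d)=1$ and Kottwitz's exact sequence $H^1(K,H)\to\bigoplus_vH^1(K_v,H)\to\Hom(\Pic H,\mathbb Q/\mathbb Z)$.

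\subsection{Reminders on linear groups}

We use the following standard facts.

\begin{enumerate}
\item[(F1)] If $M$ is a connected commutative linear group and $U\subset M(\A_K)$ is an open subgroup, then $U\cdot M(K)$ has finite index in $M(\A_K)$. This is the finiteness of class numbers \cite[Thm 5.1]{PR}.
\item[(F2)] If $Z$ is smooth and geometrically integral, and $Y\to Z$ is a torsor under a simply connected semisimple group or under a unipotent group, then $\Br Z\to\Br Y$ is an isomorphism \cite[Lemma 2.1]{CDX}.
\item[(F3)] Let $N=G^{scu}$. Then $\Sha(K,N)$ is trivial, $N(K_\infty)$ is connected, $\bar N$ is simply connected, and $\Br N=\Br K$. If $S$ contains the archimedean places and $G^{sc}(K)$ is dense in $G^{sc}(\A_K^S)$, then $N(K)$ is dense in $N(\A_K^S)$.
\end{enumerate}

For $G^{sc}$, the first two assertions of (F3) are \cite[Thm 6.6 and Prop.~7.6]{PR}. The assertion on $\Br N$ follows from (F2). The other assertions pass from $G^{sc}$ to $N$ because $H^1(K,G^u)$ is trivial and $N$ is, as a variety, the product of $G^{sc}$ and an affine space.

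\section{Sufficiency of the obstruction}

\subsection{Preliminaries: lifting adelic points}\label{Ssec:lifting}

In this subsection $G$ is any connected $K$-group and $X$ is a homogeneous space under $G$. The two hypotheses of Theorem \ref{Thm:main} are not needed.

\begin{lemma}\label{Lem:component}
Let $Y$ be a smooth variety and $(y_v)\in Y(\A_K)^{\Br}$. Then some connected component $Z$ of $Y$ is geometrically connected and contains $y_v$ for every non-complex place $v$.
\end{lemma}

\begin{proof}
Fix a finite place $v_0$. Let $Z$ be the component containing $y_{v_0}$, and let $E$ be the algebraic closure of $K$ in $\Gamma(Z,\mathcal O_Z)$. Whenever $y_v$ lies in $Z$, it defines a $K$-embedding $E\to K_v$, hence a place $w_v$ of $E$ above $v$ with $E_{w_v}=K_v$. Pulling a class $b\in\Br E$ back to $Z$ and extending it by zero to $Y$, we get
\[
\sum_{v\,:\,y_v\in Z(K_v)}\inv_{w_v}b=0 .
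\]
Every non-complex place $w$ of $E$ is therefore one of the $w_v$: otherwise the quaternion algebra ramified exactly at $w$ and $w_{v_0}$ would give the sum $1/2$. In particular $w_{v_0}$ is the only place above $v_0$, so $[E:K]=[E_{w_{v_0}}:K_{v_0}]=1$. Both assertions follow.
\end{proof}

\begin{proposition}\label{Prop:connected}
Let $x\in X(\A_K)^{\etBr}$. There are a homogeneous space $Z$ under $G$ with connected stabilizers, a $G$-morphism $Z\to X$, and a point $z\in Z(\A_K)^{\Br}$ above $x$.
\end{proposition}

\begin{proof}
Choose a finite extension $L/K$ such that $X_L\cong G_L/H$, and regard $V=G_L/H^0$ as a $K$-variety. The group $G$ acts on $V$, since $G\times_KV=G_L\times_LV$. The composite $V\to X_L\to X$ is equivariant and finite \'etale, say of degree $r$. The stabilizer of a point of $V(\bar K)$ is the identity component of the stabilizer of its image in $X$.

Let $Y\subset V\times_X\dots\times_XV$ be the variety of $r$-tuples of distinct points in a fibre. It is a right torsor over $X$ under the symmetric group $\mathfrak S_r$. The diagonal action of $G$ on $Y$ has connected stabilizers, because the $r$ points of a fibre all have the same connected stabilizer. This action commutes with $\mathfrak S_r$, so every twist $Y^\sigma$ also carries an action of $G$ with connected stabilizers, for which $Y^\sigma\to X$ is equivariant.

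By hypothesis, $x$ lifts to some $y\in Y^\sigma(\A_K)^{\Br}$. Let $Z\subset Y^\sigma$ be the component given by Lemma \ref{Lem:component}. It is stable under the connected group $G$. Each orbit in the irreducible variety $\bar Z$ has dimension $\dim X=\dim Z$, hence is open, so there is only one orbit. Put $z_v=y_v$ if $v$ is not complex, and let $z_v\in Z(K_v)$ be any lift of $x_v$ if $v$ is complex. Classes in $\Br Z$ extend by zero to $Y^\sigma$, and complex places contribute nothing to the pairing, so $z\in Z(\A_K)^{\Br}$.
\end{proof}

\begin{remark}\label{Rmk:shortcut}
Under the hypotheses of Theorem \ref{Thm:main}, the theorem of Borovoi and Demarche \cite[Thm 1.4 and Rem.~0.3]{BD} puts $z$ in the closure of $G^{scu}(K_{S_f})\cdot Z(K)$. Hence $x$ lies in the closure of $G^{scu}(K_{S_f})\cdot X(K)$. We shall not use this.
\end{remark}

\begin{proposition}\label{Prop:principal}
Suppose that the stabilizers of $X$ are linear, and let $x\in X(\A_K)^{\etBr}$. There are a principal homogeneous space $P$ under $G$, a $G$-morphism $P\to X$, and a point of $P(\A_K)$ above $x$.
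\end{proposition}

\begin{proof}
Take $Z$ and $z$ as in Proposition \ref{Prop:connected}, and write $Z_L\cong G_L/H$ for a finite extension $L/K$. The group $H$ is connected and linear. A faithful representation of $H$ defines an equivariant vector bundle $\mathcal F$ on $Z_L$. Its direct image $\mathcal E$ on $Z$ is a $G$-equivariant vector bundle. Each stabilizer acts faithfully on the corresponding fibre of $\mathcal E$, because $\mathcal F$ is a direct summand of $\mathcal E_L$.

Let $d$ be the rank of $\mathcal E\oplus(\det\mathcal E)^{-1}$, and let $Y\to Z$ be the right $\SL_d$-torsor of bases of this bundle with determinant $1$. The group $G$ acts on $Y$, commuting with $\SL_d$. Over $\bar K$ we have $\bar Y=\bar G\times^{\bar H}\SL_d$ for an embedding $\bar H\hookrightarrow\SL_d$ of a stabilizer. Thus $\bar Y$ is a $\bar G$-torsor over $\bar G\backslash\bar Y=\bar H\backslash\SL_d$. This quotient is quasi-projective, so it descends to $K$. We obtain an $\SL_d$-equivariant $G$-torsor $q:Y\to W$, where $W$ is a right homogeneous space under $\SL_d$ with connected stabilizers.

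Torsors under $\SL_d$ over local rings are trivial, so $z$ lifts to some $y\in Y(\A_K)$. By (F2) we have $y\in Y(\A_K)^{\Br}$, hence $q(y)\in W(\A_K)^{\Br}$. Theorem \ref{Thm:SL} gives $q(y)=w\cdot s$ with $w\in W(K)$ and $s\in\SL_d(\A_K)$. The fibre $P=q^{-1}(w)$ is a principal homogeneous space under $G$, and $y\cdot s^{-1}\in P(\A_K)$ lies above $z$, hence above $x$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}\label{Ssec:proof}

From now on $\Sha(K,G^{ab})$ is finite, and $N=G^{scu}$. We first construct the groups to which Proposition \ref{Prop:principal} will be applied.

The adjoint representation shows that $G/Z(G)$ is linear. Hence $G=G^{lin}\cdot Z(G)^0$, the quotient of $G$ by this subgroup being connected, affine and proper. Let $D\subset Z(G)$ be the subgroup of central elements acting trivially on $X$, and put $G'=G/D$. A central element that fixes one point of $\bar X$ fixes all of them. So the stabilizers for the action of $G'$ embed in $G/Z(G)$, and they are linear.

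Let $\rho:N\to G'$ be the natural map, let $T$ be a maximal torus of $G^{lin}$, and let $C$ be the image of $T\times Z(G)^0$ in $G'$. The group $C$ is connected and commutative. The quotient of $G^{lin}$ by the image of $N$ is a torus, onto which $T$ surjects, so $G'=\rho(N)\cdot C$. The conjugation action of $G^{lin}$ on $N$ factors through $G^{lin}/(G^{lin}\cap Z(G))=G/Z(G)$. It therefore induces an action $(c,g)\mapsto{}^cg$ of $C$ on $N$, which satisfies $\rho({}^cg)=c\rho(g)c^{-1}$.

For $n\ge1$, let $G_n=N\rtimes C$ be the semidirect product in which $c$ acts by $g\mapsto{}^{c^n}g$. It acts on $X$ through the homomorphism
\[
\pi_n:G_n\to G',\qquad(g,c)\mapsto\rho(g)\,c^n .
\]
The map $c\mapsto c^n$ is an isogeny of $C$, so $\pi_n$ is surjective. The kernel of $\pi_n$ is linear, since its elements $(g,c)$ have $c^n$ in the linear group $C\cap\rho(N)$. Thus \emph{for every $n$, the variety $X$ is a homogeneous space under $G_n$ with linear stabilizers.}

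\begin{lemma}\label{Lem:finite}
\textup{(i)} The group $\Sha(K,C)$ is killed by some integer $m\geq1$.

\textup{(ii)} If $U\subset C(\A_K)$ is an open subgroup, then $U\cdot C(K)$ has finite index in $C(\A_K)$.
\end{lemma}

\begin{proof}
We use the exact sequence $1\to C^{lin}\to C\to C^{ab}\to1$.

(i) The map $C\to(G')^{ab}$ is surjective with linear kernel, so $C^{ab}$ is isogenous to a quotient of $G^{ab}$. By Poincar\'e reducibility, multiplication by some positive integer on $C^{ab}$ factors through $G^{ab}$. Hence some $m_1\geq1$ kills $\Sha(K,C^{ab})$. Over an extension of $K$ of some finite degree $m_2$, the group $C^{lin}$ becomes a product of copies of $\mathbb G_m$ and $\mathbb G_a$. By Hilbert's Theorem 90 and corestriction, $m_2$ kills $H^1(K,C^{lin})$. Take $m=m_1m_2$.

(ii) The morphism $C\to C^{ab}$ is smooth and surjective with geometrically connected fibres, so it is open on adelic points \cite[Thm 4.5]{Con}. As $C^{ab}(\A_K)$ is compact, the image of $U$ has finite index in it. Hence $U\cdot C^{lin}(\A_K)$ has finite index in $C(\A_K)$. Now apply (F1) to $U\cap C^{lin}(\A_K)$.
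\end{proof}

\begin{proposition}\label{Prop:powers}
Let $x\in X(\A_K)^{\etBr}$ and $n\geq1$. Then $x=c^n\rho(g)\cdot x_0$ for some $c\in C(\A_K)$, $g\in N(\A_K)$ and $x_0\in X(K)$.
\end{proposition}

\begin{proof}
Let $m$ be as in Lemma \ref{Lem:finite}(i). By Proposition \ref{Prop:principal}, the point $x$ lifts to an adelic point of a principal homogeneous space $P$ under $G_{mn}$. The isogeny $\phi:G_{mn}\to G_n$ given by $(g,c)\mapsto(g,c^m)$ satisfies $\pi_{mn}=\pi_n\circ\phi$. Therefore $P\to X$ factors through a $G_n$-morphism $Q\to X$, where $Q=\ker\phi\backslash P$ is a principal homogeneous space under $G_n$. The point $x$ lifts to some $(a_v)\in Q(\A_K)$.

We claim that $Q(K)\neq\emptyset$. In $H^1(K,C)$ we have $[N\backslash Q]=m\,[N\backslash P]=0$, because $[N\backslash P]$ lies in $\Sha(K,C)$. Choose $t\in(N\backslash Q)(K)$, and let $R\subset Q$ be the fibre above $t$. It is a principal homogeneous space under $N$. For each place $v$, some $c_v\in C(K_v)$ moves the image of $a_v$ to $t$, and then $(1,c_v)\cdot a_v\in R(K_v)$. Since $\Sha(K,N)$ is trivial, $R$ has a rational point $a_0$. This proves the claim.

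It follows that $(a_v)=(1,c)(g,1)\cdot a_0$ for some $c\in C(\A_K)$ and $g\in N(\A_K)$. Take for $x_0$ the image of $a_0$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We start with the inclusion $\subset$. Let $x\in X(\A_K)^{\etBr}$, and let $\Omega\subset X(\A_K)$ be the inverse image of an open neighbourhood of the class of $x$ in $X(\A_K)_\bullet$. We must show that $\Omega$ meets $N(K_{S_f})\cdot X(K)$. Note that $\Omega$ is stable under the connected groups $C(K_\infty)^0$ and $N(K_\infty)$.

The finite-adelic points of $C$ form a locally compact, totally disconnected group, which has arbitrarily small open subgroups. Hence there is an open subgroup $U\subset C(\A_K)$ with $U\cdot x\subset\Omega$. Let $n$ be the index of $U\cdot C(K)$ in $C(\A_K)$, which is finite by Lemma \ref{Lem:finite}(ii). Write $x=c^n\rho(g)\cdot x_0$ as in Proposition \ref{Prop:powers}. Then $c^n=uc_0$ with $u\in U$ and $c_0\in C(K)$. Setting $x_1=c_0\cdot x_0\in X(K)$, we find
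\[
\rho({}^{c_0}g)\cdot x_1=u^{-1}\cdot x\in\Omega .
\]
So the open set $\{h\in N(\A_K):\rho(h)\cdot x_1\in\Omega\}$ is not empty. As $N(K)$ is dense in $N(\A_K^S)$, this set contains a product $h_\infty h_f\gamma$ with $h_\infty\in N(K_\infty)$, $h_f\in N(K_{S_f})$ and $\gamma\in N(K)$. Then $\rho(h_f)\cdot(\rho(\gamma)\cdot x_1)$ lies in $\Omega$, as required.

For the inclusion $\supset$, since $X(\A_K)_\bullet^{\etBr}$ is closed, it suffices to show that $N(\A_K)\cdot x_0\subset X(\A_K)^{\etBr}$ for every $x_0\in X(K)$. Let $Y\to X$ be a torsor under a finite group. After twisting it by its fibre at $x_0$, we may assume that $x_0$ lifts to $y_0\in Y(K)$. Pull $Y$ back along the orbit map $N\to X$ of $x_0$. The component of $N\times_XY$ through the rational point $(1,y_0)$ is a geometrically connected finite \'etale cover of $N$, so it has degree one by (F3). Hence the orbit map lifts to a morphism $N\to Y$. This morphism sends $N(\A_K)$ into $Y(\A_K)^{\Br}$, because $\Br N=\Br K$.
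\end{proof}

\begin{remark}
The hypothesis on $G^{sc}$ was used only to find the product $h_\infty h_f\gamma$. Without it, the same proof shows that $X(\A_K)_\bullet^{\etBr}$ is the closure of $G^{scu}(\A_K)\cdot X(K)$.
\end{remark}

\section{Appendix: A topological lemma}

The following fact is well known, see \cite[\S6]{CDX}. We include the argument for completeness.

\begin{lemma}\label{Lem:closed}
For a smooth variety $X$, the set $X(\A_K)^{\etBr}$ is closed in $X(\A_K)$ and is a union of fibres of $X(\A_K)\to X(\A_K)_\bullet$.
\end{lemma}

\begin{proof}
It suffices to prove both properties for $\bigcup_\sigma f^\sigma(Y^\sigma(\A_K)^{\Br})$, where $f:Y\to X$ is a single torsor under a finite group $F$. Each $f^\sigma$ is finite, so it induces a proper map between the locally compact spaces of adelic points \cite[Prop.~4.4]{Con}. Hence each term of the union is closed.

Spread $f$ out to a torsor under a finite \'etale group over a model $\mathcal X$ of $X$, away from finitely many places. As $\Sigma$ runs over the sufficiently large finite sets of places, the open sets $\prod_{v\in\Sigma}X(K_v)\times\prod_{v\notin\Sigma}\mathcal X(O_v)$ cover $X(\A_K)$. If $f^\sigma(Y^\sigma(\A_K))$ meets such a set, then the $F$-torsor over $K$ defined by $\sigma$ is unramified outside $\Sigma$. By Hermite's theorem, this leaves finitely many classes $[\sigma]$. So the union is locally finite, hence closed.

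Finally, for $v$ archimedean, $Y^\sigma(K_v)\to X(K_v)$ is a proper local homeomorphism, so paths lift along it. Evaluation of a Brauer class is constant along a path. This gives the second property.
\end{proof}

\end{document}
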